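\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{COR}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\slope}{slope}

\begin{document}
\title{A short proof of the existence of polygons\\ with prescribed Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of Balser, semistable weighted configurations at infinity of
a Euclidean building, and stable ones at infinity of a locally compact
Hadamard space, are Gauss maps of polygons. We give a short proof that
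uses no ultralimits, no parallel sets and no induction on the rank.%
\footnote{MSC2020: 53C23, 51E24, 47H10.
\emph{Keywords:} Euclidean buildings, Hadamard spaces, polygons.}
\end{abstract}

\noindent
Section~1 fixes the notation and lists the standard facts that we use.
It also recalls the weak contraction $\Phi_c$ and the convex function
$b_c$ attached to a weighted configuration $c$.

Section~2 contains a fixed point principle of Kirk: given any base point,
a weak contraction without fixed points pushes arbitrarily distant points
straight away from it.

In Section~3 we deduce the following theorem of Balser \cite{Balser}.

\begin{mainthm}
Let $c$ be a weighted configuration on $\bd X$, and assume that
\begin{itemize}
\item $X$ is a Euclidean building and $c$ is semistable, or
\item $X$ is a locally compact Hadamard space and $c$ is stable.
\end{itemize}
Then $\Phi_c$ fixes a point of $X$, and so $c$ is a Gauss map of a
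polygon in $X$.
\end{mainthm}

For buildings, the idea is to choose the base point well. We show that
$b_c$ has a minimum point $o$ (Proposition~\ref{minimum}), and that a
very distant point pushed straight away from $o$ would yield a direction
at $o$ in which $b_c$ decreases (Proposition~\ref{bounded}). Both steps
rest on the finiteness of the Weyl group. The stable case follows from
one inequality (Lemma~\ref{square}). We also obtain:

\begin{COR}
For a weighted configuration $c$ at infinity of a Euclidean building, the
following are equivalent: \textup{(i)}~$c$ is semistable;
\textup{(ii)}~$b_c$ attains a minimum; \textup{(iii)}~$c$ is a Gauss map
of a polygon.
\end{COR}

The translation into a fixed point problem and the necessity of
semistability are due to Kapovich, Leeb and Millson \cite{KLM1,KLM2}.
They treated symmetric spaces and buildings with one vertex, and
\cite{Balser} credits them with locally compact buildings as well.
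Balser proved the general case by means of ultralimits, and records that
Kapovich had the same idea for buildings independently.

Section~4 compares the proofs and names the sources of the ideas that we
borrow.

\section{Introduction}

\subsection{Hadamard spaces}

A Hadamard space $X$ is a complete CAT(0) space; see \cite{BH}.
Geodesics have unit speed. We write $\ol{xy}$ for the segment from $x$ to
$y$, and $\ol{x\xi}$ for the ray from $x$ to $\xi\in\bd X$. The CAT(0)
condition says that
\begin{equation}\label{cat}
t\mapsto d(o,\gamma(t))^2-t^2 \quad\text{is convex for every point $o$
and every geodesic $\gamma$.}
\end{equation}
The angles $\angle_x$ at a point $x$ satisfy the triangle inequality.
A \emph{weak contraction} is a $1$-Lipschitz map $X\to X$. Examples are
nearest point projections to closed convex sets, and the maps
$\phi_{\xi,m}(x):=\ol{x\xi}(m)$.

The Busemann function $b_\zeta=\lim_{t\to\infty}(d(\cdot,\rho(t))-t)$ of
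a ray $\rho$ depends, up to an additive constant, only on
$\zeta=\rho(\infty)$. It is convex and $1$-Lipschitz. Its derivative at
$p$ in the direction of $\ol{pq}$ is $-\cos\angle_p(q,\zeta)$, and its
asymptotic slope on a ray to $\eta$ is
$-\cos\angle_{\mathrm{Tits}}(\eta,\zeta)$; see \cite[\S2.2]{KLM2}.
We need four familiar consequences.

\begin{lemma}\label{basic}
Let $p\ne q$ be points of $X$, and let $\zeta\in\bd X$. Then
\begin{align}
b_\zeta(p)-b_\zeta(q)&\le d(p,q)\cos\angle_p(q,\zeta),\label{first}\\
\angle_p(q,\zeta)+\angle_q(p,\zeta)&\le\pi.\label{sum}
\end{align}
If $q=\phi_{\xi,m}(p)$ and $o\in X$, then also
\begin{align}
b_\zeta(q)-b_\zeta(p)&\le -m\cos\angle_q(\zeta,\xi),\label{last}\\
d(o,q)^2&\le d(o,p)^2+2m\bigl(b_\xi(o)-b_\xi(p)\bigr)+m^2.\label{step}
\end{align}
\end{lemma}

\begin{proof}
The slope of a chord of a convex function lies between the right
derivatives at its two ends. This gives \eqref{first} and \eqref{last}.
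Adding \eqref{first} to the same inequality with $p,q$ exchanged gives
$\cos\angle_p(q,\zeta)+\cos\angle_q(p,\zeta)\ge0$, which is \eqref{sum}.
Finally, $h(t):=d(o,\ol{p\xi}(t))^2-t^2$ is convex by \eqref{cat}, so
\[
\frac{h(m)-h(0)}{m}\le\lim_{t\to\infty}\frac{h(t)}{t}
=2\bigl(b_\xi(o)-b_\xi(p)\bigr),
\]
which is \eqref{step}.
\end{proof}

\subsection{Euclidean buildings}

As in \cite{Balser}, Euclidean buildings are those of Kleiner and Leeb.
They are Hadamard spaces, and need not be discrete, thick or locally
compact.

Let $X$ be a Euclidean building of rank $r$. Its spherical Weyl group is
a finite reflection group $W$ acting on the unit sphere $S\subset\R^r$.
Fix a closed chamber $\Delta\subset S$. The \emph{type} of $u\in S$ is
the unique point of $Wu\cap\Delta$. We use only the following facts
\cite[\S\S4.1--4.2]{KL}.

\begin{itemize}
\item[(B1)] $\bd X$ and the spaces of directions $\Sigma_xX$ are
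spherical buildings modelled on $(S,W)$. Thus each is a union of
chambers, and has a type map $\theta$ to $\Delta$ that takes every
chamber isometrically onto $\Delta$. A chamber and a point always lie in
the image of a type-preserving isometric embedding of $S$.
\item[(B2)] The map $\bd X\to\Sigma_xX$ that sends $\eta$ to the
direction of $\ol{x\eta}$ preserves types and takes chambers onto
chambers.
\item[(B3)] Any two points of $X$ lie in an apartment $A$. This is a
convex subset with an isometry $A\cong\R^r$ for which the induced map
$\bd A\cong S$ preserves types. In particular, segments extend to rays.
\end{itemize}

The next lemma is a form of the angle rigidity axiom of \cite{KL}.

\begin{lemma}\label{rigid}
Given $x\in X$, $\xi\in\bd X$ and a chamber $C\subset\bd X$, there is
$w\in W$ with
\[
\cos\angle_x(\eta,\xi)=\langle\theta(\eta),w\,\theta(\xi)\rangle
\qquad\text{for all }\eta\in C.
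\]
In particular, for all $x,\eta,\xi$, the angle $\angle_x(\eta,\xi)$ lies
in a finite set that depends only on the types of $\eta$ and $\xi$.
\end{lemma}

\begin{proof}
By (B1) and (B2), the images of $C$ and $\xi$ in $\Sigma_xX$ lie in a
common copy of $S$. After applying an element of $W$, the image of $C$
is $\Delta$. Then $\eta\in C$ corresponds to $\theta(\eta)$, and $\xi$
to a point of $W\theta(\xi)$.
\end{proof}

\subsection{Weighted configurations at infinity}

The following notions come from \cite{KLM1,KLM2}. A \emph{weighted
configuration} $c$ at infinity of a Hadamard space $X$ consists of points
$\xi_1,\dots,\xi_n\in\bd X$ and weights $m_1,\dots,m_n>0$. Put
\[
M:=\sum_i m_i,\qquad b_c:=\sum_i m_ib_{\xi_i},\qquad
\Phi_c:=\phi_{\xi_n,m_n}\circ\dots\circ\phi_{\xi_1,m_1}.
\]
On a ray to $\eta$, the convex function $b_c$ has asymptotic slope
\[
\slope_c(\eta)=-\sum_i m_i\cos\angle_{\mathrm{Tits}}(\eta,\xi_i).
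\]
One calls $c$ \emph{semistable} if this is nonnegative for all $\eta$,
and \emph{stable} if it is positive for all $\eta$. The initial rate of
decrease of $b_c$ along $\ol{x\eta}$ is
\[
D_x(\eta):=\sum_i m_i\cos\angle_x(\eta,\xi_i).
\]

For $x\in X$ we always write
\[
x_0:=x,\qquad x_i:=\phi_{\xi_i,m_i}(x_{i-1})\quad(1\le i\le n).
\]
Thus $x_n=\Phi_c(x)$ and $d(x,x_i)\le m_1+\dots+m_i\le M$. If $x_n=x_0$,
these points form a polygon whose $i$-th side has length $m_i$ and points
to $\xi_i$, and $c$ is called a \emph{Gauss map} of this polygon. So
polygons with Gauss map $c$ correspond to fixed points of the weak
contraction $\Phi_c$.

\section{Weak contractions without fixed points}

\begin{definition}
A map $\Phi:X\to X$ \emph{pushes $x$ straight away from $o$} if
$\Phi(x)\ne x$ and $x$ lies on the segment from $o$ to $\Phi(x)$.
\end{definition}

The following is Kirk's Leray--Schauder theorem \cite{Kirk} in the case
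of a ball. We include the standard proof by asymptotic centers.

\begin{lemma}\label{kirk}
Let $\Phi$ be a weak contraction of a Hadamard space $X$ with no fixed
point in the closed ball $B$ of radius $R>0$ about $o$. Then $\Phi$
pushes some point $x$ with $d(o,x)=R$ straight away from $o$.
\end{lemma}

\begin{proof}
Let $P$ be the nearest point projection to $B$. Then $F:=P\circ\Phi$ is a
weak contraction with bounded image, so
$f(y):=\limsup_{k\to\infty}d(y,F^k(o))^2$ is finite and continuous. By
\eqref{cat}, its value at the midpoint of $\ol{yz}$ is at most
$\frac12f(y)+\frac12f(z)-\frac14d(y,z)^2$. Hence minimizing sequences are
Cauchy, and $f$ has a unique minimum point $x$. Since $f\circ F\le f$, we
get $x=F(x)\in B$. By assumption $\Phi(x)\ne x$, so $\Phi(x)\notin B$.
Therefore $x=P(\Phi(x))$ is the point at distance $R$ from $o$ on the
segment from $o$ to $\Phi(x)$.
\end{proof}

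\section{The Results}

\subsection{Finding the base point}

\begin{proposition}\label{minimum}
If $X$ is a Euclidean building and $c$ is semistable, then $b_c$ attains
a minimum.
\end{proposition}

\begin{proof}
Let $s(x):=\sup_\eta D_x(\eta)$. By Lemma~\ref{rigid}, on each chamber of
$\bd X$ we have $D_x=\langle\theta(\cdot),v\rangle$, where $v$ is one of
the finitely many vectors $\sum_i m_iw_i\theta(\xi_i)$ with $w_i\in W$.
So the supremum is attained, and $s(x)$ is one of the finitely many
numbers $\max_{u\in\Delta}\langle u,v\rangle$. Choose $o\in X$ for which
$a:=s(o)$ is smallest. Since segments extend to rays, \eqref{first} gives
\begin{equation}\label{descent}
b_c(o)-b_c(y)\le a\,d(o,y)\qquad\text{for all }y\in X.
\end{equation}
If $a\le0$, then $o$ is a minimum point. Suppose that $a>0$.

Let $T\ni o$ be the set of points where \eqref{descent} is an equality.
It is the minimum set of $b_c+a\,d(o,\cdot)$, so it is closed and convex.
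On $T$ the function $d(o,\cdot)=(b_c(o)-b_c)/a$ is concave. Hence no two
points of $T$ have the same distance from $o$, since their midpoint would
be strictly closer. As $X$ is complete, $T$ is therefore a ray from $o$
or a segment $\ol{oy}$, possibly with $y=o$. A ray is excluded by
semistability, because $b_c$ would have slope $-a$ on it.

So $T=\ol{oy}$. By the choice of $o$, there is $\eta$ with
$D_y(\eta)\ge a$. Along $\ol{y\eta}$ the convex function $b_c$ is
piecewise linear, since its right derivative takes finitely many values
by Lemma~\ref{rigid}. Thus some $z\ne y$ on this ray satisfies
$b_c(y)-b_c(z)\ge a\,d(y,z)$, and
\[
a\bigl(d(o,y)+d(y,z)\bigr)\le b_c(o)-b_c(z)\le a\,d(o,z).
\]
The triangle inequality forces equality throughout. So $z$ lies in $T$
and is farther from $o$ than $y$, a contradiction.
\end{proof}

\subsection{Points pushed straight away from the base point}

\begin{proposition}\label{bounded}
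Let $X$ be a Euclidean building and $o$ a minimum point of $b_c$. Then
the points that $\Phi_c$ pushes straight away from $o$ form a bounded
set.
\end{proposition}

\begin{proof}
Suppose there is a sequence of such points $x$ with $M<R:=d(o,x)\to\infty$.
We suppress the index of the sequence. For each $x$, choose an apartment
$A$ containing $o$ and $\Phi_c(x)$, and identify it with $\R^r$ as in
(B3), with $o$ as the origin. Then
\[
x=Ru,\qquad \Phi_c(x)=R'u\qquad\text{for some $u\in S$ and $R'>R$.}
\]
Pass to a subsequence along which $u$ converges to some $v\in S$. Let
$\eta,\zeta\in\bd A$ correspond to $v,-v$. These points vary with $A$,
but their types do not. Normalize their Busemann functions to vanish at
$o$, so that $b_\zeta=-b_\eta=\langle\cdot,v\rangle$ on $A$.

The points $x_i$ need not lie in $A$, but they are within distance $M$ of
$x$. So \eqref{first} gives
\begin{align*}
d(o,x_i)\cos\angle_o(x_i,\eta)&\ge -b_\eta(x_i)\ge R\langle u,v\rangle-M,\\
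d(o,x_i)\cos\angle_{x_i}(o,\zeta)&\ge \phantom{-}b_\zeta(x_i)\ge
R\langle u,v\rangle-M.
\end{align*}
Since $0<d(o,x_i)\le R+M$ and $\langle u,v\rangle\to1$, both angles tend
to $0$. By \eqref{sum} we have
$\angle_o(x_i,\xi_i)+\angle_{x_i}(o,\xi_i)\le\pi$, and hence
\[
\angle_o(\eta,\xi_i)+\angle_{x_i}(\zeta,\xi_i)
\le\pi+\angle_o(x_i,\eta)+\angle_{x_i}(o,\zeta)\longrightarrow\pi .
\]
By Lemma~\ref{rigid}, the left side takes only finitely many values. So
far enough along the sequence it is at most $\pi$ for every $i$, which
means that $-\cos\angle_{x_i}(\zeta,\xi_i)\le\cos\angle_o(\eta,\xi_i)$.
We may also assume $\langle u,v\rangle>0$. Summing \eqref{last} over the
$n$ steps from $x_0$ to $x_n$, we obtain
\[
0<(R'-R)\langle u,v\rangle=b_\zeta(x_n)-b_\zeta(x_0)
\le-\sum_i m_i\cos\angle_{x_i}(\zeta,\xi_i)\le D_o(\eta).
\]
Thus $b_c$ initially decreases along $\ol{o\eta}$, although $o$ is a
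minimum point.
\end{proof}

For general Hadamard spaces we use the following estimate instead.

\begin{lemma}\label{square}
For all points $o,x$ of a Hadamard space,
\[
d(o,\Phi_c(x))^2\le d(o,x)^2+2\bigl(b_c(o)-b_c(x)\bigr)+M^2 .
\]
In particular, $b_c(x)\le b_c(o)+M^2/2$ whenever $\Phi_c$ fixes $x$ or
pushes it straight away from $o$.
\end{lemma}

\begin{proof}
Sum \eqref{step} over the $n$ steps from $x_0$ to $x_n$. Then use
$b_{\xi_i}(x_{i-1})\ge b_{\xi_i}(x)-\sum_{j<i}m_j$ and
$\sum_i m_i^2+2\sum_{j<i}m_im_j=M^2$.
\end{proof}

\subsection{Proof of the Main Theorem}

The two cases of the Main Theorem are contained in the next two
statements.

\begin{theorem}\label{building}
If $X$ is a Euclidean building and $c$ is semistable, then $\Phi_c$ has
a fixed point.
\end{theorem}

\begin{proof}
By Proposition~\ref{minimum}, $b_c$ has a minimum point $o$. By
Proposition~\ref{bounded}, for large $R$ no point at distance $R$ from
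$o$ is pushed straight away from $o$. Apply Lemma~\ref{kirk}.
\end{proof}

\begin{theorem}\label{hadamard}
If $X$ is a Hadamard space and the sublevel sets of $b_c$ are bounded,
then $\Phi_c$ has a fixed point. This applies whenever $X$ is locally
compact and $c$ is stable.
\end{theorem}

\begin{proof}
Fix any $o\in X$. By Lemma~\ref{square}, the points pushed straight away
from $o$ lie in a sublevel set of $b_c$. So Lemma~\ref{kirk} gives the
first claim.

If $X$ is locally compact, its closed balls are compact by the
Hopf--Rinow theorem. Suppose that a sublevel set $Q$ contains points
$p,y_1,y_2,\dots$ with $d(p,y_k)\to\infty$. A subsequence of the segments
$\ol{py_k}$ converges to a ray $\ol{p\eta}$, which lies in $Q$ because
$Q$ is closed and convex. Then $\slope_c(\eta)\le0$, so $c$ is not
stable.
\end{proof}

\begin{proof}[Proof of the Corollary]
Proposition~\ref{minimum} is (i)$\Rightarrow$(ii).
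Proposition~\ref{bounded} and Lemma~\ref{kirk} give
(ii)$\Rightarrow$(iii). If $\Phi_c(x)=x$, then $b_c\ge b_c(x)-M^2/2$ by
Lemma~\ref{square}, so no asymptotic slope of $b_c$ is negative. This is
(iii)$\Rightarrow$(i).
\end{proof}

\begin{remark}
Balser also obtains a fixed point for any Hadamard space $X$ such that
$c$ is stable on the ultraproduct $X^\omega$. Theorem~\ref{hadamard}
covers this too. If $b_\xi$ is the Busemann function of a ray $\rho$,
then \eqref{step} implies
\[
0\le d(y,\rho(t))-t-b_\xi(y)\le d(y,\rho(0))^2/(2t).
\]
So the limit defining $b_\xi$ is uniform on bounded sets, and the
weighted Busemann function of $c$ on $X^\omega$ is the ultralimit of
$b_c$. If a sublevel set of $b_c$ were unbounded, the segments
$\ol{py_k}$ above would define a ray in $X^\omega$ on which this function
is bounded above, contrary to stability.
\end{remark}

\begin{remark}
In the proof of Proposition~\ref{bounded}, the building, the
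configuration and the minimum point may all vary along the sequence,
provided that $(S,W)$ and the tuple of types
$(\theta(\xi_1),\dots,\theta(\xi_n))$ stay fixed and $R/M\to\infty$. By
Lemma~\ref{kirk}, there is therefore a constant $K$, depending only on
these data, such that every minimum point of $b_c$ is within distance
$KM$ of a fixed point of $\Phi_c$.
\end{remark}

\section{Relations to earlier proofs}

The proof in \cite{Balser} takes an arbitrary base point $o$ and asks for
an invariant ball about it. If there is none, one gets distant points
with $d(o,\Phi_c(x))\ge d(o,x)$, and from them a ray in $X^\omega$. One
then needs that $X^\omega$ is a building, and that $c$ remains semistable
on it; the latter rests on a theorem about projections of rays to convex
subsets. If the ray has positive slope, a second ultralimit (the
asymptotic tube) and an asymptotic commutation lemma give a
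contradiction. This step is also the proof of the stable case. If the
slope is zero, $c$ is folded into a parallel set, shown to stay
semistable, and split, and one inducts on the rank.

We keep from that proof the plan of examining distant points, the
discreteness of angles, and the fixed point theorem for bounded orbits,
which is also used in \cite[\S4.3]{KLM2} and is reproved inside
Lemma~\ref{kirk}. Two changes make the rest unnecessary. First, Kirk's
condition puts $o$, $x$ and $\Phi_c(x)$ on one segment, hence in one
apartment. The only limit needed is then taken in the model sphere $S$.
Second, at a minimum point of $b_c$ the semistability inequalities hold
for the angles $\angle_o$, and \eqref{sum} compares these directly with
the angles at the $x_i$. Such a point plays the role of the vertex in the
one-vertex buildings of \cite[\S4.3]{KLM2}.

Lemma~\ref{square} is the basic estimate of the incremental subgradient
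method of Nedi\'c and Bertsekas \cite{NB}, which Goodwin, Lewis,
L\'opez-Acedo and Nicolae \cite{GLLN} carried over to steps along rays in
Hadamard spaces. Proposition~\ref{minimum} uses a finiteness property of
buildings in place of local compactness to attain an infimum. This is in
the spirit of Parreau's theorem that isometries of complete Euclidean
buildings are semisimple \cite{Parreau}; see also \cite{SW} for the
minimization of a piecewise affine stability function on a Bruhat--Tits
building. Finally, Cornut \cite{Cornut} proves a fixed point theorem for
a class of weak contractions of Euclidean buildings motivated by $p$-adic
Hodge theory. We do not use it, and have not compared its proof with
ours.

\end{document}
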